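\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathfrak C}
\newcommand{\sC}{\mathcal C}
\newcommand{\bB}{\overline B}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HKR}{\mathrm{HKR}}
\newcommand{\Cech}{\mathrm{Cech}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\str}{str}
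\DeclareMathOperator{\Tr}{Tr}

\title[Chern Character for Global Matrix Factorizations: A Short Proof]{A Short Proof of the Chern Character Formula for Global Matrix Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Platt computed the boundary-bulk map, and with it the Chern character, of a matrix factorization on a smooth scheme in terms of connections on an affine cover. We give a short proof of his formula. By the Leibniz rule, the connections form a homotopy between the Atiyah cocycle and an operator on the bar complex whose exponential gives the Hochschild--Kostant--Rosenberg map. Duhamel's formula exponentiates this homotopy, and the theorem follows on taking supertraces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An endomorphism of an object $E$ in a DG-category $\C$ is a Hochschild chain of length zero. This defines the \emph{boundary-bulk map}
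\[\tau_E:\mathrm{Hom}_\C(E,E)\to\HH(\C)\]
of \cite{PV}, whose value at the identity is Shklyarov's Chern character \cite{Shk}. The work begins when one wants to read $\tau_E$ in a geometric model for Hochschild homology. For matrix factorizations of a function $w$ on a smooth scheme $X$ the model is $\RG(\Omega_{dw})$, where $\Omega_{dw}$ is the algebra of differential forms with differential $dw\wedge$.

Polishchuk and Vaintrob \cite{PV} solved this problem on a formal disk, and Platt \cite[Theorem 6.5]{Platt} solved it globally. Given a matrix factorization $(\E,e)$, choose connections $\nabla_i$ on an affine cover, and let $R$ be the \v Cech cochain with components $[\nabla_i,e]$ and $\nabla_j-\nabla_i$. Platt's formula is the expansion of
\[\tau_\E(f)=\str(\exp(R)f).\]
We prove it, in its expanded form and with his signs, as Theorem \ref{thm:formula}.

The argument is as follows. The model $\RG(\Omega_{dw})$ is defined through the Hochschild--Kostant--Rosenberg (HKR) map $I$ on the bar complex. We have $I=\epsilon\exp(\theta)$, where $\epsilon$ is the augmentation and $\theta$ differentiates the first inner entry. The connections define a cochain $\tn$ on the bar resolution of $\E$, and the Leibniz rule says that its coboundary is $R\epsilon-\epsilon\theta$. It follows that
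\begin{equation}\label{eqn:h}
h=\int_0^1\exp(tR)\,\tn\,\exp((1-t)\theta)\,dt
\end{equation}
is a homotopy between $\exp(R)\epsilon$ and $I$. One then takes supertraces.

We know of three earlier approaches to the global formula. Platt builds a second resolution of the diagonal out of jets, compares it with the bar complex, splits the resulting resolution of $\E$ locally, and glues the splittings by an induction on the \v Cech degree. Kim and Polishchuk \cite{KP} construct an Atiyah class in the derived category from a curved jet sequence, exponentiate it through a symmetric power of $[\O_X\to\Omega^1]$, and adapt the Lie-theoretic methods of Markarian \cite{Mar}. Chung, Kim and Kim \cite{CKK}, extending \cite{Seg} and \cite{BW}, construct a trace map on the entire Hochschild complex of the category and use the invariance theorems for Hochschild homology of the second kind. The papers \cite{KP} and \cite{CKK} contain further results, such as a negative cyclic refinement, which we do not address. For the boundary-bulk map, the homotopy \eqref{eqn:h} makes all of these constructions unnecessary. Apart from standard homological algebra, our proof uses only the classical HKR theorem for local rings.

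The ingredients of \eqref{eqn:h} are known. That the HKR map is the exponential of the universal Atiyah class is due to Markarian \cite{Mar} and C\u ald\u araru \cite[Proposition 4.4]{Cal}. The closest precedent is \cite[\S2.2]{KP}, where $\theta$ serves as a chain-level representative of that class. Up to signs, $R$ appears in \cite[\S1.2]{KP} and \cite{CKK}. Carqueville and Murfet \cite{CM} relate Atiyah classes to the curved bar complex in the affine case, and Duhamel's formula is a standard tool for transgression in Chern--Weil theory. Our contribution is to combine these into one explicit homotopy.

Section \ref{section:MF} fixes notation. Sections \ref{section:HH} and \ref{section:bb} construct the maps in the statement of the theorem. They follow \cite{LP} and \cite{Platt}, except that we truncate the bar complex, and we include the proofs we need. Section \ref{section:formula} proves the formula.

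Throughout, $X$ is a smooth separated scheme of finite type over a field $k$, $n=\dim X$, $\O=\O_X$, and $w\in\Gamma(\O)$ is arbitrary. We assume that $n!$ is invertible in $k$, as one must in order to write the formula down. Complexes, DG-categories and Hochschild homology are $\mathbb Z/2$-graded, the Koszul sign rule is in force, and brackets are supercommutators. DG functors are taken up to quasi-equivalence, as in \cite{Toen}. We write $\Omega=\bigoplus_q\Omega^q$, with $\Omega^q$ of parity $q$ and with zero differential. If an operator $x$ raises the form degree by one, then $x^{n+1}=0$, and we put $\exp(x)=\sum_{j=0}^nx^j/j!$.

\section{Matrix Factorizations}\label{section:MF}

A \emph{$w$-curved module} is a graded $\O$-module $\M$ with an odd endomorphism $\partial$ such that $\partial^2=w$. It is a \emph{matrix factorization} if it is a vector bundle. For two $w$-curved modules, $\sHom(\M,\N)$ is a complex with differential $[\partial,-]$. We denote by $\C$ the DG-category of matrix factorizations with morphism complexes
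\[\RHom(\E,\F)=\RG\sHom(\E,\F),\]
which is $\mathfrak{MF}_{loc}(X,\O_X,w)$ in \cite{Platt}. The \emph{coderived category} is the quotient of the homotopy category of quasi-coherent curved modules by the localizing subcategory generated by totalizations of short exact sequences. See \cite{EP} and \cite[\S2]{LP} for these categories and their DG models.

Fix a finite ordered affine cover $\{U_i\}$ of $X$. For a complex of sheaves $(\G,\delta)$ let $\sC(\G)$ be the sheaf of \v Cech cochains $u=(u_{i_0\dots i_p})_{i_0<\dots<i_p}$, with differential
\[(Du)_{i_0\dots i_p}=\sum_{j=0}^p(-1)^ju_{i_0\dots\widehat{i_j}\dots i_p}+(-1)^p\delta u_{i_0\dots i_p}.\]
We regard $\G$ as a subcomplex of $\sC(\G)$, and the inclusion is a quasi-isomorphism. If $\G$ is quasi-coherent, then $\Cech(\G)=\Gamma(\sC(\G))$ computes $\RG(\G)$.

An $\O$-linear map $u:\M\to\Omega\otimes\N$ will always be extended to $\Omega\otimes\M$ by
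\begin{equation}\label{eqn:extend}
u(\omega\otimes m)=(-1)^{|u||\omega|}\,\omega\wedge u(m).
\end{equation}
This applies in particular to $\partial$. A \emph{cochain from $\M$ to $\N$} is an element of $\Cech(\sHom(\M,\Omega\otimes\N))$. Cochains $u,v$ of \v Cech degrees $p,q$ are composed by the cup product
\begin{equation}\label{eqn:cup}
(uv)_{i_0\dots i_{p+q}}=(-1)^{q|u_{i_0\dots i_p}|}\,u_{i_0\dots i_p}\,v_{i_p\dots i_{p+q}},
\end{equation}
where $|u_{i_0\dots i_p}|$ is the parity of the component as a map. This product is associative, and $D$ is a derivation of it with $D^2=0$. Multiplication by $dw$ is a closed odd cochain which supercommutes with all others, and $\sC(\Omega_{dw})$ is $\sC(\Omega)$ with the differential $D+dw$.

Let $t$ be an even scalar variable. If $x$ is an even cochain from $\M$ to $\M$ of form degree one, then
\begin{equation}\label{eqn:exp}
Dx=-dw\quad\Longrightarrow\quad D\exp(tx)=-t\,dw\,\exp(tx),
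\end{equation}
because $D(x^j)=-j\,dw\,x^{j-1}$ and $dw\,x^n=0$.

\section{Hochschild Homology}\label{section:HH}

Let $B_q=\O^{\otimes_k(q+2)}$, a sheaf of $\O$-bimodules on $X$ of parity $q$, and let $B=\bigoplus_{q\geq0}B_q$. Define
\begin{align*}
b(a_0,\dots,a_{q+1})&=\sum_{i=0}^q(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_{q+1})&&(q\geq1),\\
b_w(a_0,\dots,a_{q+1})&=\sum_{i=0}^q(-1)^i(a_0,\dots,a_i,w,a_{i+1},\dots,a_{q+1})&&(q\geq0),
\end{align*}
with $b=0$ on $B_0$. The usual cancellation in pairs gives $b^2=b_w^2=0$ and $[b,b_w]x=wx-xw$. Thus $(B,b+b_w)$ has curvature $\tilde w=w\otimes1-1\otimes w$. It is the \emph{curved bar complex}. We use three maps out of $B$, each of which is zero outside the indicated range:
\begin{align*}
\epsilon&:B\to\O,&\epsilon(a_0,a_1)&=a_0a_1&&(q=0),\\
I&:B\to\Omega,&I(a_0,\dots,a_{q+1})&=\tfrac1{q!}\,a_0a_{q+1}\,da_1\wedge\dots\wedge da_q&&(q\leq n),\\
\theta&:B\to\Omega^1\otimes_\O B,&\theta(a_0,\dots,a_{q+1})&=a_0\,da_1\otimes(1,a_2,\dots,a_{q+1})&&(q\geq1).
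\end{align*}
All three are even bimodule maps, and iterating $\theta$ shows that $I=\epsilon\exp(\theta)$.

\begin{lem}\label{lem:theta}
We have $[b,\theta]=0$ and $[b_w,\theta]=-dw$. Consequently $Ib=0$ and $Ib_w=dw\wedge I$.
\end{lem}
\begin{proof}
Let $x=(1,a_1,\dots,a_{q+1})$. For $q\geq1$ write $\theta x=da_1\otimes y$, where $y=(1,a_2,\dots,a_{q+1})$.

If $q\leq1$, then $\theta bx=b\theta x=0$. If $q\geq2$, the terms $i=0,1$ of $\theta bx$ add up to
\[\big(a_1\,da_2-d(a_1a_2)\big)\otimes(1,a_3,\dots,a_{q+1})=-da_1\otimes(a_2,a_3,\dots,a_{q+1}).\]
This is term $0$ of $b\theta x=-da_1\otimes by$, and for $i\geq2$ term $i$ of $\theta bx$ is term $i-1$ of $b\theta x$.

Likewise term $0$ of $\theta b_wx$ is $dw\otimes x$, and for $i\geq1$ term $i$ is term $i-1$ of $b_w\theta x=-da_1\otimes b_wy$.

It follows that $\exp(\theta)b=b\exp(\theta)$ and, as in \eqref{eqn:exp}, that $\exp(\theta)b_w=(b_w+dw)\exp(\theta)$. Apply $\epsilon$ and use $\epsilon b=\epsilon b_w=0$.
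\end{proof}

Infinite totalizations of curved complexes require care \cite{CT}. We avoid them by passing to the quotient
\[\bB=B\Big/\Big(bB_{n+1}\oplus\bigoplus_{q>n}B_q\Big),\]
to which $b$, $b_w$, $\epsilon$ and $I$ descend. Let $\Delta:X\to X\times X$ be the diagonal. For a quasi-coherent $\tilde w$-curved module $\K$ on $X\times X$ put
\[L(\K)=\bB\otimes_{\O\otimes_k\O}\Delta^{-1}\K,\]
where the right action on each factor is balanced against the left action on the other. The curvatures cancel, so $L(\K)$ is a complex of sheaves on $X$.

\begin{lem}\label{lem:L}
The functor $L$ is exact and commutes with direct sums. The maps $\epsilon:L(\K)\to\Delta^*\K$, for flat $\K$, and $I:L(\O_\Delta)\to\Omega_{dw}$ are quasi-isomorphisms.
\end{lem}
\begin{proof}
We work on the stalk at a point with local ring $A$. There $(B,b)$ is the usual free resolution of $A$ over $A\otimes_kA$. Since $\Delta$ is a regular embedding, $A$ has flat dimension at most $n$ over $A\otimes_kA$. So $(\bB,b)$ is a flat resolution, which gives the first assertion.

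Both maps are quasi-isomorphisms if we keep only the differential $b$ on the source and put the zero differential on the target. For $\epsilon$ this follows from the flatness of $\K$. For $I$ it follows from the HKR theorem \cite[Theorem 3.4.4]{Loday}, which says that antisymmetrization $\Omega^q_A\to\mathrm{Tor}_q^{A\otimes_kA}(A,A)$ is an isomorphism. Indeed $I$ is a left inverse of antisymmetrization.

Now restore the full differentials. Grade the cone of either map by $q\in\{-1,\dots,n\}$, placing $\Delta^*\K$ at $-1$ and $\Omega^q$ at $q-1$. Its differential is $\delta'+\delta''$, where $\delta'$ is exact and lowers $q$ by one, while $\delta''$ does not lower $q$. The lowest component of a cycle is killed by $\delta'$, so it equals $\delta'y$ for some homogeneous $y$. Subtracting $(\delta'+\delta'')y$ leaves a cycle that starts at a larger $q$. After finitely many steps nothing is left, so the cone is acyclic.
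\end{proof}

Thus $L$ descends to the coderived category and computes $\mathbb L\Delta^*$. Put $T=\RG\circ L$. For a matrix factorization $\F$, write $B(\F)=B\otimes_\O\F$ and $\bB(\F)=\bB\otimes_\O\F$. These are $w$-curved modules through the left action of $\O$, and we keep the names $\epsilon$, $I$, $\theta$ for the maps obtained by tensoring with $\F$. Since $L(\F\boxtimes\E^\vee)=\sHom(\E,\bB(\F))$, the lemma gives a natural quasi-isomorphism
\begin{equation}\label{eqn:T}
\epsilon:T(\F\boxtimes\E^\vee)=\RG\sHom(\E,\bB(\F))\xrightarrow{\ \sim\ }\RHom(\E,\F).
\end{equation}

For a right module $M$ over $\C\otimes\C^{op}$, let $\Tr(M)$ be its derived tensor product with the left module $(\F,\E)\mapsto\RHom(\E,\F)$. By definition, $\HH(\C)$ is $\Tr$ of the diagonal module $(\F,\E)\mapsto\RHom(\F,\E)$. Every $\K$ gives a right module $M_\K(\F,\E)=\RHom(\F\boxtimes\E^\vee,\K)$. Because $T$ is a functor, the pairings
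\[M_\K(\F,\E)\otimes T(\F\boxtimes\E^\vee)\to T(\K),\qquad g\otimes f\mapsto T(g)f,\]
are balanced over $\C\otimes\C^{op}$. By \eqref{eqn:T} they define a natural map $\alpha_\K:\Tr(M_\K)\to T(\K)$.

By adjunction $M_{\O_\Delta}$ is the diagonal module. Explicitly, $g:\F\to\E$ corresponds to the map $\F\boxtimes\E^\vee\to\O_\Delta$ which restricts to the diagonal and applies $\str(g\,-)$. We arrive at the map through which Hochschild classes are read as classes of forms:
\begin{equation}\label{eqn:HKR}
\HKR:\ \HH(\C)=\Tr(M_{\O_\Delta})\xrightarrow{\ \alpha\ }T(\O_\Delta)\xrightarrow{\ I\ }\RG(\Omega_{dw}).
\end{equation}

\begin{rmk}
This is the identification used in \cite{Platt}. There too $\Tr$ is compared with $\RG\mathbb L\Delta^*$ by extending \eqref{eqn:T} from exterior products, and then $I$ is applied. The second step is carried out on the complete bar complex $\widehat B$, which is also a flat resolution \cite{Yek}. Both $\widehat B$ and $\bB$ map to the truncation of $\widehat B$, compatibly with $b$, $b_w$, $\epsilon$ and $I$, so they give the same map $\mathbb L\Delta^*\O_\Delta\to\Omega_{dw}$.
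\end{rmk}

\begin{rmk}
The map \eqref{eqn:HKR} is invertible when exterior products generate the coderived category on $X\times X$, for instance in characteristic zero when $0$ is the only critical value of $w$ \cite{LP,Pre}. Some hypothesis is needed for this, as $X=\operatorname{Spec}k$, $w=1$ shows. We will not use invertibility, and the formula holds for every $w$.
\end{rmk}

\section{The Boundary-bulk Map}\label{section:bb}

Fix a matrix factorization $(\E,e)$. In the description of $\HH(\C)$ as a tensor product, the boundary-bulk map is $\tau_\E(f)=\id_\E\otimes f$, and $ch(\E)=\tau_\E(\id_\E)$. We extend the supertrace $\Omega$-linearly to
\[\str:\sHom(\E,\Omega\otimes\E)=\Omega\otimes\sHom(\E,\E)\to\Omega.\]
It kills $[e,-]$, so it commutes with $D$.

\begin{lem}\label{lem:roof}
The map $\HKR\circ\tau_\E$ is obtained by applying $\RG$ to the roof
\[\sHom(\E,\E)\xleftarrow[\sim]{\ \phi\,\mapsto\,\epsilon\phi\ }\sHom(\E,\bB(\E))\xrightarrow{\ \phi\,\mapsto\,\str(I\phi)\ }\Omega_{dw}.\]
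\end{lem}
\begin{proof}
In $M_{\O_\Delta}(\E,\E)$ the identity corresponds to the evaluation map $ev:\E\boxtimes\E^\vee\to\O_\Delta$. By the definition of $\alpha$, the map $\alpha\circ\tau_\E$ is therefore $T(ev)$ composed with the inverse of \eqref{eqn:T}. Finally, $I\circ L(ev)$ sends a section $\phi=x\otimes s\otimes\lambda$ of $\bB\otimes\E\otimes\E^\vee$ to $I(x)\str(s\otimes\lambda)=\str(I\phi)$.
\end{proof}

\section{A Formula in Terms of Connections}\label{section:formula}

On each affine open $U_i$ choose connections on the two graded components of $\E$. Together they form an odd $k$-linear map $\nabla_i:\E\to\Omega^1\otimes\E$ over $U_i$. Let $R$ be the even cochain from $\E$ to $\E$ with components
\[R_i=[\nabla_i,e]=\nabla_ie+e\nabla_i,\qquad R_{ij}=\nabla_j-\nabla_i.\]
Here $e(da\otimes s)=-da\otimes es$ by \eqref{eqn:extend}, so $[\nabla_i,e]$ is $\O$-linear and has the same meaning as in \cite{Platt}.

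A connection becomes $\O$-linear when it is viewed as a map out of $B_0(\E)=\O\otimes_k\E$. So we can define an odd cochain $\tn$ from $B(\E)$ to $\E$, of \v Cech degree zero, by
\[\tn_i(a,s)=a\nabla_is,\qquad\tn_i=0\ \text{ on }B_q(\E)\text{ for }q>0.\]

\begin{lem}\label{lem:leibniz}
We have $D\tn=R\epsilon-\epsilon\theta$, $D\theta=-dw$ and $DR=-dw$.
\end{lem}
\begin{proof}
In \v Cech degree one, $(D\tn)_{ij}=\tn_j-\tn_i=R_{ij}\epsilon$. In \v Cech degree zero, $(D\tn)_i=[e,\tn_i]+\tn_ib$, since $\tn_ib_w=0$. The first term is $R_i\epsilon$. The second, like $\epsilon\theta$, is supported on $B_1(\E)$, where the Leibniz rule gives
\[\tn_ib(1,a,s)=a\nabla_is-\nabla_i(as)=-da\otimes s=-\epsilon\theta(1,a,s).\]
This proves the first identity. The second is Lemma \ref{lem:theta}, as $\theta$ commutes with $e$. Since $D\epsilon=0$, they give $0=D^2\tn=(DR+dw)\epsilon$. The third identity follows because $\epsilon$ is surjective.
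\end{proof}

Now define $h$ by \eqref{eqn:h}. Forms of degree greater than $n$ vanish, so the integrand is a polynomial in $t$ of degree less than $n$. Its integral is defined over $k$ by $\int_0^1t^m\,dt=1/(m+1)$.

\begin{prop}\label{prop:homotopy}
The cochain $h$ descends to $\bB(\E)$, and
\[(D+dw)h=\exp(R)\epsilon-I.\]
\end{prop}
\begin{proof}
Apply $D$ to the integrand. By Lemma \ref{lem:leibniz} and \eqref{eqn:exp}, the two exponentials contribute $-t\,dw$ and $-(1-t)\,dw$ times the integrand. (For the second one, $D$ and $dw$ each pass the odd cochain $\tn$, and the two signs cancel.) These contributions add up to $-dw$ times the integrand. Hence
\begin{align*}
(D+dw)h&=\int_0^1\exp(tR)\,(R\epsilon-\epsilon\theta)\,\exp((1-t)\theta)\,dt\\
&=\int_0^1\frac{d}{dt}\Big(\exp(tR)\,\epsilon\,\exp((1-t)\theta)\Big)\,dt\\
&=\exp(R)\epsilon-\epsilon\exp(\theta),
\end{align*}
and $\epsilon\exp(\theta)=I$. On $B_q(\E)$ the map $\tn\theta^j$ vanishes unless $j=q$, in which case it has form degree $q+1$. So $h$ kills $B_q(\E)$ for $q\geq n$, and both $h$ and the identity descend to $\bB(\E)$.
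\end{proof}

Platt composes form-valued maps without the sign in \eqref{eqn:extend}. In the theorem we write $\bullet$ for his composition: if $v(s)=\sum\omega\otimes s'$, then $(u\bullet v)(s)=\sum\omega\wedge u(s')$.

\begin{thm}[Platt]\label{thm:formula}
The boundary-bulk map $\HKR\circ\tau_\E$ is represented by the chain map
\[\Cech(\sHom(\E,\E))\to\Cech(\Omega_{dw}),\qquad f\mapsto\str(\exp(R)f).\]
The component of $\exp(R)$ on $U_{i_0}\cap\dots\cap U_{i_p}$ is
\[\sum_{k_0,\dots,k_p}(-1)^{p+\sum_jjk_j}\,
\frac{[\nabla_{i_0},e]^{k_0}\bullet(\nabla_{i_0}-\nabla_{i_1})\bullet\dots\bullet(\nabla_{i_{p-1}}-\nabla_{i_p})\bullet[\nabla_{i_p},e]^{k_p}}{(k_0+\dots+k_p+p)!},\]
where the sum is over $k_j\geq0$ with $k_0+\dots+k_p+p\leq n$.
\end{thm}
\begin{proof}
By \eqref{eqn:exp} we have $(D+dw)\exp(R)=0$. So $\Phi(f)=\str(\exp(R)f)$ defines a map of complexes of sheaves $\sC(\sHom(\E,\E))\to\sC(\Omega_{dw})$. For a local section $\phi$ of $\sHom(\E,\bB(\E))$, Proposition \ref{prop:homotopy} gives
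\[\Phi(\epsilon\phi)-\str(I\phi)=(D+dw)\str(h\phi)+\str(h\,D\phi).\]
Thus $\phi\mapsto\Phi(\epsilon\phi)$ and $\phi\mapsto\str(I\phi)$ are homotopic as maps to $\sC(\Omega_{dw})$. In other words, $\Phi$ represents the roof of Lemma \ref{lem:roof} on \v Cech resolutions. Taking global sections proves the first assertion.

It remains to expand. The maps $R_i$ are even and the maps $R_{ij}$ are odd, so \eqref{eqn:cup} gives
\[(R^m)_{i_0\dots i_p}=(-1)^{\binom p2}\sum_{k_0+\dots+k_p+p=m}R_{i_0}^{k_0}R_{i_0i_1}R_{i_1}^{k_1}\cdots R_{i_{p-1}i_p}R_{i_p}^{k_p}.\]
Replacing each $R_{ij}$ by $\nabla_i-\nabla_j$ contributes $(-1)^p$. The product to the right of $R_{i_{l-1}i_l}$ has form degree $k_l+\dots+k_p+p-l$. Passing to $\bullet$ therefore contributes $-1$ to the power
\[\sum_{l=1}^p(k_l+\dots+k_p+p-l)=\sum_jjk_j+\binom p2.\]
The three signs multiply to $(-1)^{p+\sum_jjk_j}$.
\end{proof}

\begin{cor}\label{cor:ch}
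The Chern character of $\E$ is represented by the cocycle $\str(\exp(R))$ in $\Cech(\Omega_{dw})$. If $\E$ has a global connection $\nabla$, it is represented by $\sum_{j=0}^n\str([\nabla,e]^j)/j!$.
\end{cor}

\begin{rmk}
When $w=0$ the same proof works with $\mathbb Z$-gradings, with $B_q$ and $\Omega^q$ in degree $-q$. For a bounded complex of vector bundles, $R$ is then the usual \v Cech cocycle for the Atiyah class, with its sign fixed by $R_{ij}=\nabla_j-\nabla_i$. Corollary \ref{cor:ch} says that the DG Chern character is the classical one, $\str(\exp(at(\E)))$. This recovers \cite[Theorem 5.7]{Platt}.
\end{rmk}

\end{document}
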